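\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\Expect}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Indicator}[1]{\mathbb{I}\left[#1\right]}
\newcommand{\maxc}{\max{}^{(c)}}
\newcommand{\tleq}{\trianglelefteq}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}

\title{Perfect Simulation of $M/G/c$ Queues by Delaying Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connor and Kendall (2015: Perfect simulation of $M/G/c$ queues. Advances in Applied Probability, 47, 1039--1063) gave two dominated CFTP algorithms for the stable $M/G/c$ queue under First Come First Served (FCFS) discipline. We give a short proof that both are correct. Any $c$-server system which does not interrupt services can be regarded as an FCFS queue whose $n^\text{th}$ customer arrives late, at the time $J_n$ of the $n^\text{th}$ initiation of service. Switching this system to FCFS at time $T$ amounts to using the arrival times $t_n\vee(J_n\wedge T)$, where $t_n$ is the true arrival time. These increase with $T$, so all the domination and sandwiching relations follow from a single use of the monotonicity of the FCFS recursion. We also bound the mean run-times explicitly; they are finite exactly when the service duration has finite second moment.
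\end{abstract}

\section{Introduction}\label{sec:intro}

The construction of an equilibrium queue by starting it ever further in the past is due to Loynes \cite{Loynes}. Coupling from the Past (CFTP) \cite{PW} turns constructions of this kind into exact simulation algorithms. Dominated CFTP \cite{KM} does so on unbounded state-spaces, given a dominating process which can be simulated backwards in time. Sigman \cite{Sigman} applied it to the $M/G/c$ queue under First Come First Served (FCFS) discipline, in the case when one server alone could carry the load.

Connor and Kendall \cite{CK} covered the whole stable range. Their dominating process is the queue under Random Assignment (RA), a choice also proposed in \cite{BW}. It is coupled to the target by Wolff's rule \cite{Wolff} that the $n^\text{th}$ service to be initiated has the same duration in both systems (see also \cite[Chapter XII]{Asmussen} and \cite{FC}). One of their algorithms waits for the RA system to empty. The other traps the target between a lower process, started empty, and an upper process, which switches from RA to FCFS. Their result has three parts, all of which are proved below.
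\begin{enumerate}
\item \emph{Domination and sandwiching} \cite[Theorems 3.2, 3.3 and 5.1]{CK}. Postponing the switch to FCFS delays every initiation of service and every departure, and lower and upper processes started earlier lie between those started later (Theorems \ref{thm:domination} and \ref{thm:sandwich} below).
\item \emph{Exactness.} For every stable $M/G/c$ queue, both algorithms terminate and return a draw from equilibrium (Theorems \ref{thm:exact} and \ref{thm:sandwich}).
\item \emph{Run-time.} Both have finite mean run-time if and only if the service duration has finite second moment (Theorem \ref{thm:runtime}).
\end{enumerate}

The main difficulty is the first part. The proof in \cite{CK} uses two inductions, each tracking initiations and departures together. To reach workload vectors it builds two auxiliary queues at the switching time and matches them with the original ones, and a further argument handles different starting times. Later work on the RA construction \cite{BPS,Connor} quotes the resulting comparison theorem. Our approach is to avoid comparing different disciplines at all. We represent the RA system and all the switched systems as FCFS queues with the same durations and different arrival times, after which the only thing to check is that their inputs are ordered.

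The algorithms are those of \cite{CK}, and several ingredients of the proof are also known. The monotone recursion is that of Kiefer and Wolfowitz \cite{KW}, which we write in terms of completion times, much as Krivulin \cite{Krivulin} does. Lemma \ref{lem:iid} underlies Wolff's coupling and is stated in \cite[Section 3]{BPS}. The closest idea we know is that of Blanchet, Dong and Pei \cite{BDP}, who dominate the $GI/GI/c$ queue by a vacation system obeying the Kiefer-Wolfowitz recursion with added non-negative terms. Their algorithm is a different one, and their run-time bound assumes moments of order $2+\varepsilon$. Our contribution is the representation \eqref{eq:inputs} of a change of discipline, together with short arguments for coalescence and for run-time. From queueing theory we quote only the two textbook facts about the $M/G/1$ queue stated in Section \ref{sec:prelim}.

The paper is arranged as follows. Section \ref{sec:prelim} recalls the FCFS recursion and the dominating process. Section \ref{sec:domination} contains the comparison argument. Sections \ref{sec:simple} and \ref{sec:sandwich} apply it to the two algorithms, Section \ref{sec:runtime} bounds their run-times, and Section \ref{sec:conclusion} raises some further questions.

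\section{The FCFS recursion and dynamic reversibility}\label{sec:prelim}

Consider an initially empty $c$-server FCFS queue with \emph{input} $(\ba,\bs)$, consisting of arrival times $a_1\le a_2\le\dots$ tending to infinity and service durations $s_n\ge0$. Write $\maxc$ for the $c^\text{th}$ largest entry of a list, taken to be $-\infty$ if there are fewer than $c$ entries. Customer $n$ begins service at time $B_n$ and completes it at time $C_n$, where
\begin{equation}\label{eq:fcfs}
B_n\;=\;a_n\vee\maxc\{C_1,\dots,C_{n-1}\}\,,\qquad C_n\;=\;B_n+s_n\,.
\end{equation}
Indeed, the $c$ largest of $C_1,\dots,C_{n-1}$ are the times at which the servers finish with the first $n-1$ customers. Customer $n$ takes the server which finishes first, and replaces its finishing time by one which is no smaller.

At time $t$, a customer with $a_n\le t$ has \emph{residual duration}
\[
r_n(t)\;=\;s_n\wedge(C_n-t)^+\,.
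\]
The \emph{state} of the queue is the list of non-zero residual durations, in order of arrival. The length of this list is the number in system, which we denote by $|\cdot|$. The state determines the \emph{Kiefer-Wolfowitz workload vector}, which consists of the $c$ largest values of $(C_n-t)^+$ with $a_n\le t$, padded with zeros and sorted. Its coordinates add up to the total work $\sum_{n:\,a_n\le t}r_n(t)$.

\begin{lem}\label{lem:monotone}
Increasing the input $(\ba,\bs)$ coordinate-wise can only increase each $B_n$, each $C_n$ and, for each $m$, the $m^\text{th}$ departure time. If the set $\{n:a_n\le t\}$ is unchanged, then the same holds at time $t$ for each residual duration, the number in system, and each coordinate of the workload vector.
\end{lem}

\begin{proof}
The right-hand sides in \eqref{eq:fcfs} are non-decreasing in all their arguments, so the claim for $B_n$ and $C_n$ follows by induction. The remaining quantities are non-decreasing functions of the $C_n$ and $s_n$.
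\end{proof}

An initial workload vector can be represented by $c$ customers arriving together at the start, so monotonicity in that vector is included.

Our target is the $M/G/c\;[FCFS]$ queue with arrival rate $\lambda$ and service durations distributed as $S>0$, with law $G$. We assume only stability: $\rho=\lambda\Expect S<c$. Its \emph{equilibrium} is the limiting law of its state when started empty.

To define the dominating process $Y$, take a Poisson process of arrivals of rate $\lambda$ on the whole line. Mark each arrival independently with a duration of law $G$ and a uniformly chosen server. Each server attends to its own customers in order of arrival, so that $Y$ consists of $c$ independent stationary $M/G/1$ queues of load $\rho/c$. We need two classical facts about such a queue.
\begin{itemize}
\item \emph{Pollaczek-Khintchine} \cite{Asmussen}. Its workload vanishes with probability $1-\rho/c$, and has mean $\lambda\Expect{S^2}/(2(c-\rho))$, which may be infinite.
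\item \emph{Dynamic reversibility} \cite[Chapter 3]{Kelly}, \cite[Section 5.7.3]{Ross}. If it is run instead under Processor Sharing (PS), then it holds $n$ customers with probability $(1-\rho/c)(\rho/c)^n$. Given $n$, their full durations are independent with law $x\,G(\mathrm{d}x)/\Expect S$, and each has received an independent uniform fraction of its service. The law of the process is unchanged on reversing time and exchanging attained with residual service.
\end{itemize}
By the first fact, the total workload $W(t)$ of $Y$ satisfies
\begin{equation}\label{eq:pk}
p\;:=\;\Prob{W(0)=0}\;=\;(1-\rho/c)^c\;>\;0\,,\qquad
\Expect{W(0)}\;=\;\frac{\lambda\Expect{S^2}}{2(1-\rho/c)}\,.
\end{equation}
The Poisson input is ergodic, so $Y$ is empty for a long-run fraction $p$ of the time, in both past and future.

The second fact allows $Y$ to be simulated backwards, as in \cite{Sigman,CK}. Let $\hat Y$ be the time reversal of the PS version of $Y$. It consists of $c$ independent stationary PS queues, so it can be started from the explicit law above and run onwards in reversed time. A departure from $\hat Y$ at time $\hat t>0$, with its server and full duration, is an arrival to $Y$ at time $-\hat t$. Since PS and FCFS have the same busy periods, the idle periods of each server in $\hat Y$ are the reflections of those in $Y$. The input to $Y$ after time $0$ is independent of all this, and is generated directly.

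\section{Domination by delaying arrivals}\label{sec:domination}

This section is deterministic. Here $Y$ may be any initially empty $c$-server system, under any allocation rule, in which services are not interrupted. Let $t_n$ be the time of its $n^\text{th}$ arrival and $J_n$ the time of its $n^\text{th}$ initiation of service, and let $S_n>0$ be the duration of the service initiated at $J_n$. Then
\begin{equation}\label{eq:feasible}
t_n\;\le\;J_n\qquad\text{and}\qquad \maxc\{J_k+S_k:k<n\}\;\le\;J_n\,.
\end{equation}
The first inequality holds because $n$ services need $n$ customers. The second holds because at most $c-1$ earlier services can be in progress when a new one begins.

For each time $T$, define three FCFS queues by their inputs:
\begin{equation}\label{eq:inputs}
\begin{aligned}
X&:\ (\bt,\bS)\,,\\
L^T&:\ (\bt,\bS^T)\,, &\quad\text{where }\ S^T_n&=S_n\,\Indicator{t_n>T}\,,\\
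U^T&:\ (\ba^T,\bS)\,, &\quad\text{where }\ a^T_n&=t_n\vee(J_n\wedge T)\,.
\end{aligned}
\end{equation}
Thus $X$ is the FCFS queue coupled to $Y$ by Wolff's rule, and $L^T$ is the same queue started empty at time $T$. The next lemma identifies $U^T$.

\begin{lem}\label{lem:switch}
The services of $U^T$ are those of the system which follows $Y$ up to time $T$ and then switches to FCFS, with durations assigned in order of initiation. In particular $U^\infty$, which has input $(\bJ,\bS)$, has the same services as $Y$.
\end{lem}

\begin{proof}
If $J_n\le T$ then $a^T_k=J_k$ for all $k\le n$, so \eqref{eq:fcfs} and \eqref{eq:feasible} give $B_n=J_n$ by induction. If $J_n>T$ then $a_n^T=t_n\vee T$. In that case \eqref{eq:fcfs} starts the $n^\text{th}$ service at the first time from $T$ onwards at which $n$ customers have arrived and at most $c-1$ earlier services are unfinished. This is the FCFS rule after the switch.
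\end{proof}

For two of these systems, write $P\preceq P'$ if, for every $n$, the $n^\text{th}$ service begins and ends no later in $P$ than in $P'$. The $m^\text{th}$ departure times are then ordered in the same way.

\begin{thm}\label{thm:domination}
If $T'\le T$ then
\[
L^T\;\preceq\;L^{T'}\;\preceq\;X\;\preceq\;U^{T'}\;\preceq\;U^T\;\preceq\;Y\,.
\]
At each time $t\ge T$, the first five queues are ordered in the same way as regards each residual duration, the number in system, and each coordinate of the workload vector. Moreover $|U^T(t)|\le|Y(t)|$.
\end{thm}

\begin{proof}
The six inputs are ordered coordinate-wise:
\[
(\bt,\bS^T)\;\le\;(\bt,\bS^{T'})\;\le\;(\bt,\bS)\;\le\;(\ba^{T'},\bS)\;\le\;(\ba^T,\bS)\;\le\;(\bJ,\bS)\,.
\]
For $t\ge T$, in each of the first five the customers who have arrived by time $t$ are those with $t_n\le t$. Now apply Lemma \ref{lem:monotone}. For the last assertion, $Y$ has had $\#\{n:t_n\le t\}$ arrivals by time $t$, and no more departures than $U^T$.
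\end{proof}

Only \eqref{eq:feasible} has been used, so an initial run of zero durations, which is allowed in \cite{CK}, makes no difference.

Call $\theta$ an \emph{empty time} of $Y$ if all customers arriving strictly before $\theta$ have left by $\theta$.

\begin{cor}\label{cor:forget}
Let $\theta$ be an empty time of $Y$. Deleting from $Y$ the customers who arrive before $\theta$ does not change the states of $X$, $L^T$ or $U^T$ at times $t\ge\theta$. If $T<\theta$ then these three states coincide for $t\ge\theta$.
\end{cor}

\begin{proof}
Suppose that $m$ customers arrive before $\theta$. They receive the first $m$ services of $Y$, which end by time $\theta$. By Theorem \ref{thm:domination}, $C_1,\dots,C_m\le\theta$ in all three queues. As $a_n\ge\theta$ for $n>m$, these entries can be dropped from \eqref{eq:fcfs}. If $T<\theta$ then $a^T_n=t_n$ and $S^T_n=S_n$ for $n>m$, so the remaining inputs are identical.
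\end{proof}

\section{Dominated CFTP by emptying}\label{sec:simple}

We return to the stationary RA process $Y$ of Section \ref{sec:prelim}, breaking ties between initiations by order of arrival. Its empty times extend arbitrarily far into the past. To define $X(t)$, or $L^T(t)$ and $U^T(t)$ for $T\le t$, we number arrivals and initiations from any earlier empty time and use \eqref{eq:inputs}. By Corollary \ref{cor:forget} the choice of empty time is immaterial.

\begin{algorithm}[Connor and Kendall]\label{alg:1}
\leavevmode
\begin{enumerate}
\item Draw $\hat Y(0)$ from equilibrium.
\item Run $\hat Y$ until the first time $\hat\tau\ge0$ at which all its servers are empty.
\item Reverse time to obtain $Y$ on $[-\hat\tau,0]$. Continue $Y$ until every customer present at time $0$ has begun service.
\item Run an FCFS queue from empty at time $-\hat\tau$, giving the $n^\text{th}$ arrival the $n^\text{th}$ duration initiated in $Y$. Return its state at time $0$.
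\end{enumerate}
\end{algorithm}

By the end of Step 3 there have been at least as many initiations as there are arrivals in $[-\hat\tau,0]$, so Step 4 has all the durations it needs. Since $-\hat\tau$ is an empty time, the output is $X(0)$. To identify its law we check that reordering does not bias the durations.

\begin{lem}\label{lem:iid}
In an RA system started empty at a fixed time, the durations $S_1,S_2,\dots$, listed in order of initiation, are independent with law $G$ and are independent of the arrival times.
\end{lem}

\begin{proof}
Condition on the arrival times and the choices of server. Let $\sigma_k$ be the duration brought by the $k^\text{th}$ arrival, and let $k(n)$ be the $n^\text{th}$ customer to begin service, so that $S_n=\sigma_{k(n)}$. The customers $k(1),\dots,k(n-1)$ and their durations determine whom each server will serve next, and when. They therefore determine $k(n)$. Hence, for distinct $k_1,\dots,k_n$ and Borel sets $A_i$, the event
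\[
\{k(1)=k_1,\dots,k(n)=k_n\}\cap\{S_1\in A_1,\dots,S_{n-1}\in A_{n-1}\}
\]
depends only on $\sigma_{k_1},\dots,\sigma_{k_{n-1}}$, and so is independent of $\sigma_{k_n}$. Summing over $k_1,\dots,k_n$ shows that $S_n$ has law $G$ and is independent of $S_1,\dots,S_{n-1}$. The resulting joint law does not depend on the conditioning.
\end{proof}

\begin{thm}\label{thm:exact}
Algorithm \ref{alg:1} terminates almost surely, and its output $X(0)$ has the equilibrium law of the $M/G/c\;[FCFS]$ queue.
\end{thm}

\begin{proof}
We have $\hat\tau<\infty$ because $Y$ has empty times in the past, and Step 3 ends by time $W(0)<\infty$. Fix $u>0$. Let $Y'$ be the RA system started empty at time $-u$ and fed the same input as $Y$, and let $X'$ be the FCFS queue coupled to $Y'$ by Wolff's rule. By Lemma \ref{lem:iid}, $X'$ is an $M/G/c$ queue started empty at time $-u$.

Each server has no more work in $Y'$ than in $Y$. So if $\hat\tau\le u$ then $-\hat\tau$ is an empty time of both systems, and they agree afterwards. Corollary \ref{cor:forget} then gives $X'(0)=X(0)$. Thus $\Prob{X'(0)\ne X(0)}\le\Prob{\hat\tau>u}$, which tends to $0$ as $u\to\infty$.
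\end{proof}

\section{Dominated CFTP by sandwiching}\label{sec:sandwich}

The second algorithm does not need all the servers to be empty at once.

\begin{algorithm}[Connor and Kendall]\label{alg:2}
Set $T=-1$.
\begin{enumerate}
\item Draw $\hat Y(0)$ from equilibrium.
\item Extend the path of each server of $\hat Y$ to the first time, not before $-T$, at which that server is empty.
\item Reverse time to obtain $Y$ on $[T,0]$, and continue it beyond $0$ as in Algorithm \ref{alg:1}.
\item Compute $L^T$ and $U^T$ on $[T,0]$.
\item If their workload vectors agree at time $0$, return $L^T(0)$. Otherwise double $T$ and go to Step 2, keeping all random variables already drawn.
\end{enumerate}
\end{algorithm}

Step 4 requires only the path of $Y$ from time $T$ onwards. By Lemma \ref{lem:switch}, $U^T$ takes over the services in progress at $T$, puts the waiting customers into a single line, and then uses the durations initiated in $Y$ after $T$, in order. The queue $L^T$ starts empty, and gives each later arrival the same duration as $U^T$ does.

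These are the lower and upper processes of \cite[Section 5]{CK}, where they are specified by the inputs $(t_n\vee T,\,S^T_n)$ and $(t_n\vee T,\,R_n)$, with $R_n=(J_n+S_n)\vee T-J_n\vee T$. For the lower process this is immediate. For the upper process, if $J_n\le T$ then \eqref{eq:feasible} shows inductively that service $n$ starts at $T$ and ends at $(J_n+S_n)\vee T$. If $J_n>T$ then the input is the same as ours, and \eqref{eq:fcfs} depends on earlier completion times only through $C_k\vee T$. So the states agree from time $T$ onwards.

Write $\tleq$ for coordinate-wise ordering of workload vectors.

\begin{thm}\label{thm:sandwich}
For $T'\le T\le t$,
\[
L^T(t)\;\tleq\;L^{T'}(t)\;\tleq\;X(t)\;\tleq\;U^{T'}(t)\;\tleq\;U^T(t)\,.
\]
If $L^T$ and $U^T$ have the same workload vector at time $0$, then the states $L^T(0)$, $X(0)$ and $U^T(0)$ are equal. This happens whenever $T<-\hat\tau$. Hence Algorithm \ref{alg:2} terminates almost surely and returns a draw from equilibrium.
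\end{thm}

\begin{proof}
Number the customers from an empty time before $T'$. The inequalities are then part of Theorem \ref{thm:domination}, which also orders the residual durations in $L^T$, $X$ and $U^T$, customer by customer. If the workload vectors of $L^T$ and $U^T$ agree then their residual durations have the same sum. They must therefore agree term by term, with each other and with those of $X$. For $T<-\hat\tau$, apply Corollary \ref{cor:forget} with $\theta=-\hat\tau$. The algorithm thus returns $X(0)$, whose law is given by Theorem \ref{thm:exact}.
\end{proof}

The argument is path-wise, so doubling may be replaced by any rule, random or not, which sends $T$ to $-\infty$.

\section{Assessment of run-times}\label{sec:runtime}

As in \cite{CK}, we measure run-time by the length of time for which the dominating process must be simulated, and we use doubling in Algorithm \ref{alg:2}. We include the extensions made in Steps 2 and 3. An alternating renewal argument gives a lower bound on run-time in \cite{CK}; combined with a coupling, it also gives an upper bound.

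\begin{lem}\label{lem:empty}
An RA system started with total workload $x$ becomes empty in mean time at most $x/p$.
\end{lem}

\begin{proof}
Run a second RA system $Y^0$ from empty with the same input, and let $\Theta$ be the time at which $Y^0$ has spent a total time $x$ empty. At each server, the excess of the first system's workload over that of $Y^0$ is non-negative and non-increasing. The total excess starts at $x$, and falls at rate at least $1$ whenever $Y^0$ is empty and the first system is not. So the first system has emptied by time $\Theta$.

The system $Y^0$ alternates between empty periods, which are Exponential of rate $\lambda$, and independent, identically distributed busy periods, of mean $b$ say. The number of busy periods before $\Theta$ is Poisson with mean $\lambda x$, so $\Expect\Theta=x(1+\lambda b)$. By the strong law, $Y^0$ is empty for a long-run fraction $1/(1+\lambda b)$ of the time. It is empty whenever the stationary system with the same input is empty, so this fraction is at least $p$. Hence $1+\lambda b\le1/p$.
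\end{proof}

\begin{thm}\label{thm:runtime}
Put
\[
M\;=\;\frac{\lambda\Expect{S^2}}{2(1-\rho/c)^{c+1}}\,.
\]
The mean run-time is at most $2M$ for Algorithm \ref{alg:1}, and at most $1+4M$ for Algorithm \ref{alg:2}. If $\Expect{S^2}=\infty$ then both mean run-times are infinite.
\end{thm}

\begin{proof}
By \eqref{eq:pk}, $M=\Expect{W(0)}/p$. The workloads of $\hat Y$ evolve as those of a stationary RA system, so Lemma \ref{lem:empty} gives $\Expect{\hat\tau}\le M$. The continuation of $Y$ beyond time $0$ lasts at most $W(0)$, which has mean at most $M$. This deals with Algorithm \ref{alg:1}.

Let $K$ be the first of $1,2,4,\dots$ to exceed $\hat\tau$, so that $K\le1+2\hat\tau$. By Theorem \ref{thm:sandwich}, Algorithm \ref{alg:2} stops with $T\ge-K$. It therefore needs $\hat Y$ at most until the first time from $K$ onwards at which all servers are empty. At the stopping time $\hat\tau$ the value of $K$ is known and $\hat Y$ starts afresh from empty, so its mean total workload at time $K$ is at most the stationary mean $\Expect{W(0)}$. By Lemma \ref{lem:empty}, the wait beyond $K$ has mean at most $M$. The mean run-time is thus at most $(1+2M)+M+M$.

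Conversely, both algorithms run each server of $\hat Y$ until it is empty. This takes at least as long as its initial workload, which has infinite mean if $\Expect{S^2}=\infty$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have recovered the domination, sandwiching, exactness and finite mean run-time results of \cite{CK} under their original hypotheses. The comparisons all come from one chain of inequalities between FCFS inputs. They use nothing about the dominating system beyond \eqref{eq:feasible}, and so hold equally for renewal arrivals and for other allocation rules.

Two questions suggest themselves.
\begin{enumerate}
\item The bound in Theorem \ref{thm:runtime} grows exponentially in $c$ when $\rho/c$ is fixed, whereas the simulations in \cite{CK} indicate that Algorithm \ref{alg:2} is far faster than this. Can \eqref{eq:inputs} be used to bound its coalescence time by a polynomial in $c$?
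\item Connor and Kendall ask about dominated CFTP for networks. For which networks can a change of discipline be expressed as a delay of arrivals?
\end{enumerate}

\end{document}
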